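\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincor}[mainresult]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UF}{K_{\aleph_0}\prec_{UF}}

\begin{document}

\title{Asymptotic full-grid and clique minors in quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally finite, quasi-transitive graph with a thick end which is accessible or a Cayley graph contains the full-grid as an asymptotic minor and as a diverging minor. Albrechtsen and Hamann obtained this for graphs whose cycle space is generated by cycles of bounded length. Our result covers all finitely generated groups that are not virtually free, and answers a question of Georgakopoulos and Papasoglu.

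We deduce it from a dichotomy: a connected, locally finite, quasi-transitive graph which is accessible or a Cayley graph is either quasi-isometric to a planar graph or contains the infinite clique as an ultra fat minor. This proves a conjecture of Georgakopoulos and Papasoglu for these graphs, in particular for all one-ended ones and for all finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

A minor of a graph can be invisible at large scales, because its branch sets may lie so close together that a quasi-isometry merges them. Fat minors rule this out. A model of a graph $X$ in a graph $G$ is \emph{$K$-fat} if any two of its branch sets and branch paths, other than an incident pair, are at distance at least $K$. If $G$ has such a model for every $K$, then $X$ is an \emph{asymptotic minor} of $G$. Quasi-isometric graphs have the same asymptotic minors \cite{GP}, so one may ask for the asymptotic minors of a finitely generated group.

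The first candidates are the \emph{full-grid} on $\Z\times\Z$ and the \emph{half-grid} on $\N\times\Z$. Georgakopoulos and Hamann \cite{GH} proved that the full-grid is an ordinary minor of every locally finite, quasi-transitive graph with a thick end, and Georgakopoulos and Papasoglu posed the coarse version.

\begin{prob}[{\cite[Problem 7.3]{GP}}]\label{prob:GP}
Are the half-grid and the full-grid asymptotic minors of every locally finite Cayley graph of a one-ended group?
\end{prob}

Albrechtsen and Hamann \cite{AH1} found the full-grid, as an asymptotic and as a diverging minor, in every locally finite, quasi-transitive graph with a thick end whose cycle space is generated by cycles of bounded length. Among groups this covers the finitely presented ones. In \cite{AH2} they replaced the condition on the cycle space by the weaker condition of accessibility, but obtained only the half-grid. Our first theorem contains the statements on asymptotic and diverging grids in quasi-transitive graphs from both papers, and it settles Problem~\ref{prob:GP}.

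\begin{mainresult}\label{main:grid}
Let $G$ be a connected, locally finite, quasi-transitive graph which is accessible or a Cayley graph. If $G$ has a thick end, then the full-grid is an asymptotic minor and a diverging minor of $G$.
\end{mainresult}

\noindent A bounded generating set of the cycle space implies accessibility \cite{Ham1}, and one-ended graphs are trivially accessible. The Cayley graphs in Theorem~\ref{main:grid} need not be accessible.
\medskip

We obtain Theorem~\ref{main:grid} by showing that the new cases contain far more than a grid. Thomassen \cite{Tho} proved that a one-ended, locally finite, transitive graph is planar or has the countably infinite clique $K_{\aleph_0}$ as a minor. The following coarse analogue has been conjectured.

\begin{conj}[{\cite[Conjecture 9.3]{GP}}]\label{conj:GP}
A connected, locally finite, transitive graph that is not quasi-isometric to a planar graph has every finite graph as an asymptotic minor.
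\end{conj}

MacManus \cite{M2} proved this for Cayley graphs of finitely presented groups. Recently he showed in \cite{M3} that a connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph under a stronger hypothesis than ours below, namely that it is quasi-isometric to a graph with no $K_{\aleph_0}$ minor. Albrechtsen and Hamann \cite[Conjecture 7.5]{AH1} strengthened Conjecture~\ref{conj:GP} by asking for an \emph{ultra fat} model of $K_{\aleph_0}$, a single model that becomes $K$-fat when its first $K$ branch sets are discarded. We prove this stronger form for the graphs of Theorem~\ref{main:grid}.

\begin{mainresult}\label{main:dichotomy}
Let $G$ be a connected, locally finite, quasi-transitive graph which is accessible or a Cayley graph. Then either $G$ is quasi-isometric to a planar graph or $K_{\aleph_0}$ is an ultra fat minor of $G$.
\end{mainresult}

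The proof splits into two independent results.

\begin{mainresult}\label{main:oneended}
Let $G$ be a connected, one-ended, locally finite, quasi-transitive graph. Then $G$ is quasi-isometric to the Euclidean or the hyperbolic plane, or $K_{\aleph_0}$ is an ultra fat minor of $G$.
\end{mainresult}

\begin{mainresult}\label{main:torsion}
If a finitely generated group has an infinite locally finite subgroup, then $K_{\aleph_0}$ is an ultra fat minor of each of its locally finite Cayley graphs.
\end{mainresult}

A finitely generated group that is quasi-isometric to a planar graph is virtually a free product of free and surface groups \cite[Corollary D]{M1}. Hence Theorem~\ref{main:dichotomy} removes finite presentability from the theorem of \cite{M2}.

\begin{maincor}
A finitely generated group is virtually a free product of free and surface groups, or it has every countable graph as an asymptotic minor.
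\end{maincor}

Our results do not cover inaccessible graphs that are not quasi-isometric to a Cayley graph.
\medskip

The paper is organised as follows. Section~\ref{sec:prelim} collects definitions and known results. In Section~\ref{sec:sketch} we introduce coarse ray graphs, sketch the proofs, and derive Theorems~\ref{main:grid} and~\ref{main:dichotomy} from Theorems~\ref{main:oneended} and~\ref{main:torsion}. Section~\ref{sec:cliques} gives two criteria for ultra fat cliques. We prove Theorem~\ref{main:oneended} in Section~\ref{sec:oneended} and Theorem~\ref{main:torsion} in Section~\ref{sec:torsion}, and close with some comments in Section~\ref{sec:comments}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is a connected, locally finite graph with metric $d$, and $B(U,r)$ is the set of vertices at distance at most $r$ from $U$. A set of vertices is \emph{connected} if it induces a connected subgraph. The graph $G$ is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits on $V(G)$.

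\subsection{Walks and ends}

An \emph{end} is a class of rays no two of which are separated by a finite set of vertices. It is \emph{thick} if it contains infinitely many disjoint rays. We call $G$ \emph{accessible} if for some $n$ any two ends are separated by at most $n$ vertices.

By a \emph{walk} we always mean a one-way infinite walk $R=R(0),R(1),\dots$ that visits each vertex only finitely often. We identify it with its vertex set when measuring distances. Its \emph{tails} are the walks $R^t=R(t),R(t+1),\dots$. Every walk converges to an end $\eps$, and we then call it an \emph{$\eps$-walk}.

\subsection{Diverging and ultra fat minors}

A \emph{model} of a graph $X$ in $G$ consists of disjoint connected \emph{branch sets} $V_x$ for $x\in V(X)$ and internally disjoint $V_x$--$V_y$ \emph{branch paths} $E_{xy}$ for $xy\in E(X)$ that avoid all other branch sets. The model \emph{diverges} if, whenever the distance in $X$ between two sequences of vertices or edges tends to infinity, so does the distance in $G$ between their branch sets or paths. If such a model exists, $X$ is a \emph{diverging minor} of $G$.

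Following \cite{AH1}, a model of $K_{\aleph_0}$, indexed by $1,2,\dots$, is \emph{ultra fat} if
\begin{enumerate}[label=(U\arabic*)]
\item $d(V_i,V_j)\ge\min\{i,j\}$ whenever $i\neq j$,
\item $d(E_{ij},E_{k\ell})\ge\min\{i,j,k,\ell\}$ whenever $\{i,j\}\ne\{k,\ell\}$, and
\item $d(V_i,E_{k\ell})\ge\min\{i,k,\ell\}$ whenever $i\notin\{k,\ell\}$.
\end{enumerate}
We write $\UF G$ if $G$ has such a model. To obtain one it suffices to find connected sets $V_i$ and $E_{ij}$ satisfying (U1)--(U3) such that $E_{ij}$ meets $V_i$ and $V_j$, since we may then shrink $E_{ij}$ to a $V_i$--$V_j$ path.

A map between graphs is a \emph{coarse embedding} if it is Lipschitz and the distance between the images of two vertices tends to infinity, uniformly, with the distance between the vertices. Examples are quasi-isometric embeddings and inclusions of finitely generated subgroups.

\begin{lem}\label{lem:transfer}
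If $f\colon G'\to G$ is a coarse embedding and $\UF G'$, then $\UF G$.
\end{lem}

\begin{proof}
Let $f$ be $c$-Lipschitz. Choose $m_1<m_2<\dots$ so that vertices at distance at least $m_i$ have images at distance at least $i+2c$. Given an ultra fat model in $G'$, the sets $B(f(V_{m_i}),c)$ and $B(f(E_{m_im_j}),c)$ are connected and satisfy (U1)--(U3).
\end{proof}

\subsection{Results on quasi-transitive graphs}

\begin{thm}[Albrechtsen and Hamann \cite{AH1}]\label{thm:AH}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $\UF G$, then every countable graph is an asymptotic minor of $G$, and every connected, locally finite graph is a diverging minor of $G$.
\item If $G$ is quasi-transitive, has a thick end, and its cycle space is generated by cycles of bounded length, then the full-grid is an asymptotic and a diverging minor of $G$.
\item If $G$ is quasi-transitive and accessible and $\eps$ is a thick end, then $G$ has a connected, one-ended, quasi-transitive subgraph $G'$ whose rays lie in $\eps$ and which satisfies $d_{G'}\le c\cdot d_G$ for some $c$.
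\end{enumerate}
\end{thm}

\noindent These are Observation 3.1 with Proposition 3.2, Theorems 1 and 2, and Lemma 4.6 of \cite{AH1}.

\begin{thm}[\cite{HLMR,Ham2}]\label{thm:factors}
An accessible, quasi-transitive graph $G$ arises by finitely many tree amalgamations of finite adhesion from quasi-transitive graphs with at most one end, its \emph{factors}, and these embed quasi-isometrically in $G$. Two such graphs with infinitely many ends are quasi-isometric if their one-ended factors have the same set of quasi-isometry types.
\end{thm}

A locally finite Cayley graph is accessible if and only if its group is accessible \cite{TW}. For inaccessible groups we use the following.

\begin{thm}[Dunwoody \cite{Dun}]\label{thm:Dunwoody}
Every finitely generated inaccessible group has an infinite locally finite subgroup.
\end{thm}

\section{Further definitions and a sketch of the proof}\label{sec:sketch}

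\subsection{Ray graphs}

Ray graphs, and the pebble pushing that we perform on them in Section~\ref{sec:cliques}, were developed for ordinary minors by Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{Bowler}. We need a coarse version.

Two walks $R,S$ are \emph{$K$-apart} if $B(R,K)\cap B(S,K)$ is finite. Equivalently, some tail of $S$ has distance more than $2K$ from $R$. They \emph{diverge} if they are $K$-apart for every $K$.

Let $\cF$ be a finite set of walks, each $K$-apart from $R$ and from $S$, and let $B(\cF,K)$ be the ball around their union. We say that $R$ and $S$ are \emph{$K$-linked past $\cF$} if for every finite $X\subseteq V(G)$ some $R$--$S$ path avoids $X\cup B(\cF,K)$. Equivalently, for every finite $X$ they have tails in the same component of $G-X-B(\cF,K)$. So this is an equivalence relation. They are \emph{linked past $\cF$} if they are $K$-linked past $\cF$ for every $K$. None of these notions changes when a walk is replaced by a tail.

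For a finite set $\cE$ of pairwise $K$-apart walks, $\Lambda_K(\cE)$ is the graph on $\cE$ in which $R$ and $S$ are adjacent if they are $K$-linked past $\cE\setminus\{R,S\}$. If the walks in $\cE$ pairwise diverge, these graphs decrease with $K$. Their eventual value is the \emph{ray graph} $\Lambda(\cE)$.

\begin{lem}\label{lem:raygraph}
Let $\cE$ be a finite set of pairwise $K$-apart walks, $\cF\subseteq\cE$ and $R,S\in\cE\setminus\cF$. Then $R$ and $S$ are $K$-linked past $\cF$ if and only if they lie in the same component of $\Lambda_K(\cE)-\cF$. In particular, $\Lambda_K(\cE)$ is connected if $\cE$ consists of $\eps$-walks for one end $\eps$. For diverging walks the same holds with `linked' and $\Lambda(\cE)$.
\end{lem}

\begin{proof}
The `if' part follows by transitivity. For the converse choose a finite set $X$ that contains $B(Q,K)\cap B(Q',K)$ for all distinct $Q,Q'\in\cE$ and witnesses every non-adjacency of $\Lambda_K(\cE)$. Let $P$ be an $R$--$S$ path avoiding $B(X,K)\cup B(\cF,K)$. Give a vertex of $P$ the label $Q\in\cE$ if it lies in $B(Q,K)$. No vertex gets two labels, no label is in $\cF$, and the first and last labels are $R$ and $S$.

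Let $u,v$ be consecutive labelled vertices with different labels $Q,Q'$. Extend $uPv$ by shortest paths from $u$ to $Q$ and from $v$ to $Q'$. The result avoids $X$, and hence also $B(\cE\setminus\{Q,Q'\},K)$. By the choice of $X$, the walks $Q$ and $Q'$ are adjacent. So the labels yield an $R$--$S$ path in $\Lambda_K(\cE)-\cF$. The last assertion follows by taking $K$ large.
\end{proof}

\subsection{Sketch of the proof of Theorem~\ref{main:oneended}}

Graphs of polynomial growth are easy to treat directly. In all other graphs, independent simple random walks diverge, and two walks that start far apart are likely to stay far apart. They take the place of Menger's theorem in arguments such as Thomassen's \cite{Tho}. (For a different connection between planarity and intersections of random walks, see \cite{BCG}.)

Suppose that $G$ has no ultra fat clique. We show that the ray graph of finitely many random walks is almost surely a cycle. These cycles fit together to a circle on which $\Aut(G)$ acts, and each vertex $x$ carries a hitting measure $\nu_x$ on this circle. Suppose that two walks from $x$ and two walks from $y$ interlace with probability bounded away from zero, for arbitrarily distant $x$ and $y$. Then $G$ has arbitrarily fat crosses. As in \cite{Tho} and \cite[Section 6.1]{AH1}, many crosses give a clique. So the probability of interlacing tends to zero, which forces $\nu_x$ to concentrate as $x\to\infty$. This makes the action a convergence action, and the convergence group theorem identifies $G$ with the hyperbolic plane. This last step is the classical route to recognising surface groups; compare \cite{Bowditch}.

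\subsection{Sketch of the proof of Theorem~\ref{main:torsion}}

The group has an infinite abelian torsion subgroup $H$, and $H$ fixes an end $\eps$. Take a geodesic $\eps$-ray $R$ and a large finite subgroup $F\le H$. The rays $fR$ with $f\in F$ may come close to each other again and again, but at any one place only in clusters of bounded size. A linear algebra argument lets us steer many walks through these clusters, switching rays where necessary, so that they stay far apart. Since $H$ is abelian, there are connected $F$-invariant sets arbitrarily far out, and these link any two of our walks past the others.

\subsection{Proof of the main results given Theorems~\ref{main:oneended} and~\ref{main:torsion}}

\begin{proof}[Proof of Theorem~\ref{main:dichotomy}]
The two outcomes exclude each other, since $K_5$ is not an asymptotic minor of a planar graph. Suppose that $G$ has no ultra fat $K_{\aleph_0}$ minor. By Theorems~\ref{thm:Dunwoody} and~\ref{main:torsion}, $G$ is accessible. If $G$ has no end or two ends, it is quasi-isometric to a point or to a double ray. If it has one end, we apply Theorem~\ref{main:oneended}.

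Otherwise $G$ has infinitely many ends. By Lemma~\ref{lem:transfer} and Theorem~\ref{main:oneended}, each one-ended factor of $G$ is quasi-isometric to $\Z^2$ or to the fundamental group of the closed orientable surface of genus two. By Theorem~\ref{thm:factors}, $G$ is quasi-isometric to the free product of $\Z*\Z$ with those of these two groups that occur. This free product has a planar Cayley graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:grid}]
If $G$ is an inaccessible Cayley graph, then $\UF G$ by Theorems~\ref{thm:Dunwoody} and~\ref{main:torsion}, and Theorem~\ref{thm:AH}(i) applies. So let $G$ be accessible, let $\eps$ be any thick end, and take $G'$ from Theorem~\ref{thm:AH}(iii). It suffices to find the two minors in $G'$; in particular they will lie in the prescribed end $\eps$.

If $\UF G'$, we use Theorem~\ref{thm:AH}(i). Otherwise $G'$ is quasi-isometric to a surface group by Theorem~\ref{main:oneended}. Then $G'$ has a thick end, and its cycle space is generated by cycles of bounded length, as both properties are quasi-isometry invariant (see \cite[Section 7]{AH1}). So Theorem~\ref{thm:AH}(ii) applies.
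\end{proof}

\section{Building ultra fat cliques}\label{sec:cliques}

\subsection{Partial models}

A \emph{partial model of order $n$} consists of
\begin{itemize}
\item finite connected sets $V_1,\dots,V_n$,
\item walks $R_1,\dots,R_n$, its \emph{leads}, where $R_i$ starts in $V_i$, and
\item for some pairs $\{i,j\}$ a finite path $E_{ij}$ meeting $V_i$ and $V_j$,
\end{itemize}
such that (U1)--(U3) hold with $V_i\cup R_i$ in place of $V_i$. Its \emph{core} is the finite union of all $V_i$ and $E_{ij}$. It is \emph{complete} if $E_{ij}$ exists for all pairs. An \emph{extension} is a partial model of at least the same order which keeps all paths $E_{ij}$ and whose $i$-th set contains $V_i$; its leads may be different. When we name the leads of a partial model, we do so only up to taking tails.

Given a sequence of complete partial models of unbounded order, each extending the previous one, taking unions shows that $\UF G$.

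\begin{lem}\label{lem:ops}
Let $M$ be a partial model of order $n$ whose leads are pairwise $n$-apart, and let $S$ be a walk that is $n$-apart from all leads.
\begin{enumerate}[label=\rm(\roman*)]
\item $M$ has an extension of order $n+1$ with leads $R_1,\dots,R_n,S$.
\item If $R_i$ and $S$ are $n$-linked past the other leads, then $M$ has an extension in which $S$ replaces $R_i$ and the other leads are unchanged.
\item If $R_i$ and $R_j$ are $n$-linked past the other leads, then $M$ has an extension with the same leads in which $E_{ij}$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
All distances that we have to guarantee are at most $n$. Replace $S$ by a tail at distance more than $n$ from the core and the leads. For (i) put $V_{n+1}=\{S(0)\}$.

For (ii) take an $R_i$--$S$ path $P$ at distance more than $n$ from the core and the other leads. Add to $V_i$ the path $P$ and the initial segments of $R_i$ and $S$ up to $P$.

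For (iii) take an $R_i$--$R_j$ path at distance more than $n$ from the core and the other leads as $E_{ij}$. Add the initial segments of $R_i$ and $R_j$ up to this path to $V_i$ and $V_j$, respectively.
\end{proof}

Suppose that the leads belong to a finite set $\cE$ of pairwise $n$-apart $\eps$-walks, and view them as pebbles on the connected graph $\Lambda_n(\cE)$. By (ii) we may slide a pebble along an edge to a free vertex, and by (iii) we may \emph{join} two pebbles on adjacent vertices. Shifting the pebbles along a path from an occupied vertex to a free one vacates the former and occupies the latter, and has no other effect on the occupied set. Hence \emph{any $n$ members of $\cE$ are, in some order, the leads of an extension}.

\subsection{Two criteria}

\begin{lem}\label{lem:families}
Let $\eps$ be an end of $G$. Suppose that for each $n\ge1$ there is a set $\cF_n$ of $n$ $\eps$-walks such that the $2n+1$ walks in $\cF_n$ and $\cF_{n+1}$ are pairwise $n$-apart and $\Lambda_n(\cF_n)$ is complete. Then $\UF G$.
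\end{lem}

\begin{proof}
Start with the partial model of order $1$ whose lead is the walk in $\cF_1$. Given a complete partial model whose set of leads is $\cF_n$, slide the pebbles in $\Lambda_n(\cF_n\cup\cF_{n+1})$ onto $n$ members of $\cF_{n+1}$. Add the remaining member as a new lead, and join all pairs.
\end{proof}

A \emph{claw} is a set of four pairwise diverging walks whose ray graph has a vertex of degree $3$. The graph-theoretic part of the next proof is a variant of the analysis of pebble pushing in \cite{Bowler}.

\begin{lem}\label{lem:claws}
If a set $\cR$ of pairwise diverging $\eps$-walks contains infinitely many disjoint claws, then $\UF G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ops}(i) it suffices to extend a given partial model of order $n\ge3$ with leads in $\cR$ to a complete one with leads in $\cR$. Let $\cE\subseteq\cR$ be finite and contain the leads and more than $2n^{2n+1}$ disjoint claws. Put $\Lambda=\Lambda(\cE)$; this is a connected spanning subgraph of $\Lambda_n(\cE)$. Let $T_n$ be the tree formed by a path with $2n+1$ vertices and a pendant vertex attached to its middle vertex.

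Suppose that $\Lambda$ contains $K_{1,n}$. Put the pebbles on its leaves. Each pebble can visit the centre, be joined to all others, and return. Suppose next that $\Lambda$ contains $T_n$. Put the pebbles on the path. To join pebbles $i$ and $j$, shift the pebbles along the path until $i$ is in the middle, slide $i$ to the pendant vertex, and shift the others until $j$ is in the middle. In both cases we are done.

So assume that $\Lambda$ contains neither tree, and let $P=v_0\dots v_\ell$ be a longest path in $\Lambda$. If $n\le i\le\ell-n$, then all neighbours of $v_i$ are among $v_{i-n},\dots,v_{i+n}$, as otherwise we find $T_n$. Call $v_i$ \emph{central} if $2n\le i\le\ell-2n$. A central vertex $v_i$ has degree $2$. Indeed, if it had a neighbour $v_j$ with, say, $i+2\le j\le i+n$, then the path $v_{i-n}\dots v_iv_j\dots v_{j+n-1}$ and the vertex $v_{i+1}$ would form $T_n$.

Every vertex outside $P$ is joined to $P$ by a path ending in some $v_i$ with $\min\{i,\ell-i\}<n$. This path has length at most $\min\{i,\ell-i\}$, by the maximality of $P$. So every non-central vertex is within distance $2n$ of $v_0$ or $v_\ell$. As all degrees are less than $n$, there are at most $2n^{2n+1}$ such vertices. Hence some claw consists of four central vertices, say $Q_1,Q_2,Q_3,Q_4$ in their order on $P$. In $\Lambda$, the set $\{Q_1,Q_3\}$ separates $Q_2$ from $Q_4$, and $\{Q_2,Q_4\}$ separates $Q_1$ from $Q_3$. By Lemma~\ref{lem:raygraph}, neither $Q_1Q_3$ nor $Q_2Q_4$ is an edge in the ray graph of this claw, a contradiction.
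\end{proof}

\section{One-ended graphs}\label{sec:oneended}

In this section we prove Theorem~\ref{main:oneended}. Every quasi-transitive graph is quasi-isometric to a transitive one: take an orbit and join its vertices at distance at most a sufficiently large constant. By Lemma~\ref{lem:transfer} we may thus assume that $G$ is transitive, of degree $\Delta$ say. Fix a vertex $o$. Let $\PP_x$ be the law of simple random walk from $x$, and let $p_t(x,y)=p_t(y,x)$ be its $t$-step transition probabilities.

We use two known theorems. The first combines results of Gromov, Trofimov and Varopoulos; see \cite[Theorem 5.11 and Corollary 14.5]{Woess}.

\begin{thm}\label{thm:growth}
Either $G$ is quasi-isometric to a finitely generated nilpotent group, or there is a constant $b$ such that
\begin{equation}\label{eq:heat}
p_t(x,y)\le b\,(t+1)^{-3}\qquad\text{for all }t,x,y.
\end{equation}
\end{thm}

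A group of homeomorphisms of the circle $S^1$ is a \emph{convergence group} if every sequence of distinct elements has a subsequence $(g_k)$ for which there are points $a,a'$ such that $g_k\to a$ locally uniformly on $S^1\setminus\{a'\}$ and $g_k^{-1}\to a'$ locally uniformly on $S^1\setminus\{a\}$.

\begin{thm}[Tukia \cite{Tukia}, Gabai \cite{Gabai}, Casson and Jungreis \cite{CJ}]\label{thm:conv}
Every orientation-preserving convergence group on $S^1$ is conjugate to a Fuchsian group.
\end{thm}

\subsection{Nilpotent groups}

\begin{lem}\label{lem:nilpotent}
A one-ended, finitely generated nilpotent group is virtually $\Z^2$ or has $K_{\aleph_0}$ as an ultra fat minor.
\end{lem}

\begin{proof}
We may assume that the group is torsion-free. If it is abelian, it is $\Z^2$ or contains $\Z^3$. If not, a non-central element of the second centre and an element not commuting with it generate a Heisenberg group. By Lemma~\ref{lem:transfer} it remains to consider a group $\langle a,b,z\rangle$ in which $z$ is central of infinite order and the quotient by $\langle z\rangle$ is $\Z^2$ with basis $a,b$.

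The projection $\pi$ from its Cayley graph to the full-grid does not increase distances. Put $V_i=\pi^{-1}(i^2,0)$. For $i<j$ consider the grid path that runs straight from $(i^2,0)$ to $(i^2,j)$, then to $(j^2,j)$, and then to $(j^2,0)$. It has distance at least $i$ from $(k^2,0)$ for every $k\notin\{i,j\}$. Going through the pairs in order of increasing $j$, let $E_{ij}$ be a lift of this path, translated by a power of $z$ so that it has distance at least $j$ from the lifts chosen before. Then (U1)--(U3) hold.
\end{proof}

For the rest of this section we assume that \eqref{eq:heat} holds and that \emph{$G$ has no ultra fat $K_{\aleph_0}$ minor}. We have to show that $G$ is quasi-isometric to the hyperbolic plane.

\subsection{Ray graphs of random walks}

By \eqref{eq:heat}, simple random walk is transient, so it is almost surely a walk in our sense. Different random walks will always be independent. `Almost surely' means with probability one for every choice of starting vertices. For a property that depends only on tails, it suffices to check this for walks starting at $o$, because a walk from $o$ reaches any given vertex with positive probability. All events below are Borel, being defined by countably many conditions on finite paths.

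We begin with a standard estimate.

\begin{lem}\label{lem:diverge}
Two random walks $W,W'$ almost surely diverge. If they start at $x$ and $y$, then for each $K$ the probability that $d(W,W')\le K$ tends to $0$ as $d(x,y)\to\infty$.
\end{lem}

\begin{proof}
If $d(u,v)\le K$, then $\Delta^K\sum_{k\le K}p_k(u,v)\ge1$. So the expected number of pairs $(s,t)$ with $d(W(s),W'(t))\le K$ is at most
\[
\Delta^K\sum_{k\le K}\sum_{s,t}p_{s+k+t}(x,y)\le(K+1)\Delta^K\sum_{m\ge d(x,y)}(m+1)p_m(x,y).
\]
By \eqref{eq:heat} this is finite and tends to $0$ as $d(x,y)\to\infty$.
\end{proof}

\begin{lem}\label{lem:cycle}
For every $k\ge3$, the ray graph of $k$ random walks is almost surely a cycle.
\end{lem}

\begin{proof}
Let all walks start at $o$. If four random walks formed a claw with positive probability, then an infinite sequence of random walks would almost surely contain infinitely many disjoint claws, contrary to Lemma~\ref{lem:claws}. A vertex of a ray graph together with three of its neighbours is a claw. Since $G$ is one-ended, ray graphs are connected. So the ray graph of finitely many random walks is almost surely a path or a cycle. By Lemma~\ref{lem:raygraph} it remains to show that
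\[
q:=\PP(S\text{ and }S'\text{ are not linked past }W)=0
\]
for random walks $W,S,S'$.

Say that $W$ \emph{$K$-separates} $S$ and $S'$ if they have tails in different components of $G-B(W,K)$. For diverging walks this property is preserved when $K$ increases. Every finite set lies in some $B(W,K)$, so $S$ and $S'$ fail to be linked past $W$ if and only if $W$ $K$-separates them for some $K$. For a fixed walk $W$, let $\kappa(W)\in\N\cup\{\infty\}$ be the least $K$ such that $W$ $K$-separates two random walks with positive probability. This does not depend on where these two walks start, so $\kappa$ is invariant under $\Aut(G)$.

\begin{claim*}
Almost surely, if $S$ and $S'$ are not linked past $W$, then $\kappa(W)$ is finite and $W$ $\kappa(W)$-separates them.
\end{claim*}

Deleting a vertex from a path or a cycle leaves at most two components. So for almost every $W$, four further random walks $S,S',A,A'$ almost surely fall into at most two classes of walks linked past $W$. Fix such a $W$. If $\kappa(W)=\infty$, then $S$ and $S'$ are almost surely linked past $W$. Otherwise, by Fubini's theorem, we can fix $A$ and $A'$ that are $\kappa(W)$-separated by $W$ and for which the statement about two classes holds for almost all $S,S'$. If $S$ and $S'$ are not linked past $W$, then one of them is linked to $A$ and the other to $A'$. So they are $\kappa(W)$-separated too. This proves the claim.

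The tail $W^t$ is again a random walk, and by transitivity $\kappa(W^t)$ has the same distribution as $\kappa(W)$. Applying the claim to $W^t$ gives, for all $K$ and $t$,
\[
q\le\PP(K<\kappa(W)<\infty)+\PP(W^t\text{ $K$-separates }S\text{ and }S').
\]
The set $S\cup S'$ is connected, and almost surely it avoids $B(W^t,K)$ for all large $t$. So the last term tends to $0$ as $t\to\infty$. Letting $K\to\infty$ now gives $q=0$.
\end{proof}

\subsection{An action on the circle}

We write $S^1=\R/\Z$. Two pairs of points of $S^1$ \emph{interlace} if the four points are distinct and alternate around the circle. A finite set of at least three pairwise diverging walks is \emph{ordered by} a map $\theta$ to $S^1$ if $\theta$ is injective on it and its ray graph is the cycle given by the cyclic order of the values.

By Lemma~\ref{lem:raygraph}, if $\Lambda(\cE)$ is a cycle and $\cE'\subseteq\cE$ has at least three elements, then $\Lambda(\cE')$ is the cycle with the induced cyclic order.

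\begin{lem}\label{lem:circle}
There is a measurable map $\theta$ from walks to $S^1$, depending only on tails, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\theta(W)$ is uniformly distributed under $\PP_o$,
\item any $k\ge3$ random walks are almost surely ordered by $\theta$, and
\item there is a homomorphism $g\mapsto\hat g$ from $\Aut(G)$ to the homeomorphism group of $S^1$ such that, for each $g$, almost surely $\theta(gW)=\hat g(\theta(W))$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cycle} and Fubini's theorem, we can fix three walks $Q_1,Q_2,Q_3$ which, together with any finite number of random walks, almost surely have a cycle as their ray graph. Traverse this cycle from $Q_1$ in the direction in which $Q_2$ comes before $Q_3$. This orders the random walks linearly. By the remark above, whether $W$ comes before $S$ depends only on $W$ and $S$; in that case we write $W<S$. For a fixed walk $S$ put $\theta(S)=\PP_o(W<S)$.

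Let $W_1,W_2,\dots$ be random walks from $o$. By the law of large numbers, $\theta(W_i)$ is almost surely the limiting frequency of the indices $j$ with $W_j<W_i$. By exchangeability, the rank of $W_1$ among $W_1,\dots,W_k$ is uniform. So $\theta(W_1)$ is uniform on $[0,1]$, which is (i). In particular the values $\theta(W_i)$ are almost surely distinct. Since $W_i<W_j$ implies $\theta(W_i)\le\theta(W_j)$, we get (ii).

As $\theta$ depends only on tails, its law under any $\PP_x$ has the same null sets as Lebesgue measure. So for $g\in\Aut(G)$, both $(\theta(W_i))_i$ and $(\theta(gW_i))_i$ are almost surely dense sequences of distinct points. Automorphisms preserve ray graphs. Hence, by (ii), the bijection $\theta(W_i)\mapsto\theta(gW_i)$ preserves interlacing, and so it extends to a homeomorphism $\hat g$ of $S^1$. The bijection still preserves interlacing after adding one more random walk $W$, and by density this forces $\theta(gW)=\hat g(\theta(W))$. By Fubini's theorem we can fix the sequence $(W_i)$ so that this equation holds for almost every $W$. The equation determines the continuous map $\hat g$, so $g\mapsto\hat g$ is a homomorphism.
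\end{proof}

Let $\nu_x$ be the law of $\theta(W)$ under $\PP_x$. Then $\nu_o$ is Lebesgue measure and $\hat g_*\nu_x=\nu_{gx}$.

\subsection{Crosses}

Let $c(x,y)$ be the probability that two independent samples from $\nu_x$ interlace two independent samples from $\nu_y$. By Lemma~\ref{lem:circle}(iii), $c(gx,gy)=c(x,y)$ for all $g\in\Aut(G)$.

\begin{lem}\label{lem:cross}
We have $c(x,o)\to0$ as $d(x,o)\to\infty$.
\end{lem}

\begin{proof}
Suppose that $c(x,o)\ge2\delta>0$ for infinitely many $x$. We construct an ultra fat clique.

Call a finite set of walks \emph{typical} if, after adding any $k\ge3$ random walks, it is almost surely ordered by $\theta$. The empty set is typical, and so are subsets of typical sets. By Fubini's theorem, a typical set almost surely stays typical when we add a random walk. If the leads of a partial model form a typical set, then $\theta$ orders their indices cyclically.

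\begin{claim*}
Let $M$ be a partial model of order $n\ge3$ with a typical set of leads, and let $i,j$ be consecutive in the cyclic order. Then $M$ has an extension of order $n$ with a typical set of leads whose cyclic order is obtained by swapping $i$ and $j$.
\end{claim*}

Let $I$ be the open arc between $\theta(R_i)$ and $\theta(R_j)$ that contains the value of no other lead. Let $Z$ be the ball of radius $n$ around the core and the leads, and put
\[
\varphi(v)=\PP_v(\theta(W)\in I\text{ and }W\text{ avoids }Z).
\]
A random walk almost surely diverges from the leads. So for some $m$ the event $E$ that $\theta(W)\in I$ and $W^m$ avoids $Z$ has positive probability under $\PP_o$. For $t\ge m$, the Markov property gives $\PP_o(E\mid W(0),\dots,W(t))\le\varphi(W(t))$. By L\'evy's zero--one law the left-hand side tends to $1$ almost everywhere on $E$. Hence $\sup\varphi=1$.

By Lemma~\ref{lem:diverge} we can choose $x$ with $c(x,o)\ge2\delta$ so far from $o$ that the union of two random walks from $x$ comes within distance $n$ of the union of two random walks from $o$ with probability less than $\delta$. Put $\ell=d(x,o)$. Choose $v$ with $1-\varphi(v)<\delta/(4\Delta^\ell)$ and an automorphism $g$ with $go=v$, and put $u=gx$. A walk from $v$ is at $u$ at time $\ell$ with probability at least $\Delta^{-\ell}$. So $1-\varphi(u)\le\Delta^\ell(1-\varphi(v))<\delta/4$.

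Run random walks $A,A'$ from $u$ and $C,C'$ from $v$. With positive probability the following all hold:
\begin{itemize}
\item the four walks avoid $Z$, and $d(A\cup A',C\cup C')>n$;
\item their values lie in $I$, and those of $A,A'$ interlace those of $C,C'$;
\item together with the leads they form a typical set.
\end{itemize}
Fix such walks. After renaming, the values of $R_i,A,C,A',C',R_j$ occur in this order along $I$. So $R_iA$ and $C'R_j$ are edges of the ray graph of the leads and the four new walks.

Choose an $R_i$--$A$ path $P$ at distance more than $n$ from the core, the other leads and $C\cup C'$. Then choose an $R_j$--$C'$ path $Q$ at distance more than $n$ from the core, the other leads, $A\cup A'$ and $P$. Add to $V_i$ the path $P$ and the initial segments of $R_i$ and $A$ up to $P$, and make $A'$ the $i$-th lead. Add to $V_j$ the path $Q$ and the initial segments of $R_j$ and $C'$ up to $Q$, and make $C$ the $j$-th lead. The sets $P\cup A\cup A'$ and $Q\cup C\cup C'$ have distance more than $n$ from each other and from the core, and each has distance more than $n$ from all old leads but its own. So we have a partial model. Since $C$ comes before $A'$ along $I$, the claim follows.

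By repeated swaps we can make any two indices consecutive. We can then join them by Lemma~\ref{lem:ops}(iii), since their leads are adjacent in the ray graph. By Lemma~\ref{lem:ops}(i) we can raise the order, using a random walk as the new lead. So we obtain a sequence of complete partial models of unbounded order, each extending the previous one. Hence $\UF G$, a contradiction.
\end{proof}

\subsection{The convergence property}

\begin{proof}[Proof of Theorem~\ref{main:oneended}]
By Theorem~\ref{thm:growth} and Lemmas~\ref{lem:transfer} and~\ref{lem:nilpotent}, we may work under the assumptions made above. Two points of $S^1$ at distance $s\le1/2$ interlace two uniform points with probability $2s(1-s)\ge s$. So the expected distance between two independent samples from $\nu_x$ is at most $c(x,o)$. By Lemma~\ref{lem:cross} there are points $a_x\in S^1$ with
\begin{equation}\label{eq:conc}
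\int d_{S^1}(a_x,a)\,d\nu_x(a)\to0\qquad\text{as }d(x,o)\to\infty.
\end{equation}
In particular, $\nu_x$ is Lebesgue measure for only finitely many $x$.

Let $\Gamma=\Aut(G)$, and let $\hat\Gamma$ and $N$ be the image and the kernel of $g\mapsto\hat g$. We claim that the image $\hat\Gamma_o$ of the stabiliser $\Gamma_o$ is finite. It preserves Lebesgue measure, so it consists of isometries. Suppose it is infinite. For each $x$, the group $\Gamma_o\cap\Gamma_x$ has finite index in $\Gamma_o$, as $G$ is locally finite. So its image contains a dense group of rotations. These preserve $\nu_x$, so $\nu_x$ is Lebesgue measure for every $x$, a contradiction.

For $g\in N$ we have $\nu_{go}=\nu_o$, so the orbit $No$ is finite. Since $N$ is normal, all its orbits are translates of $No$. Thus the quotient graph $G/N$ is locally finite and quasi-isometric to $G$. The group $\hat\Gamma$ acts on it transitively, and the stabiliser of $No$ is the finite group $\hat\Gamma_o$. By the \v{S}varc--Milnor lemma, $\hat\Gamma$ is finitely generated and quasi-isometric to $G$.

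Let $\hat g_1,\hat g_2,\dots$ be distinct. As $\hat\Gamma_o$ is finite, $d(g_ko,o)\to\infty$. By \eqref{eq:conc}, after passing to a subsequence, there are open arcs $I_k$ shrinking to a point $a$ with $\nu_{g_ko}(I_k)\to1$. So the lengths of the arcs $\hat g_k^{-1}(S^1\setminus I_k)$ tend to $0$. Along a further subsequence these arcs shrink to a point $a'$. Then $\hat g_k\to a$ locally uniformly off $a'$, and $\hat g_k^{-1}\to a'$ locally uniformly off $a$. Hence $\hat\Gamma$ is a convergence group.

By Theorem~\ref{thm:conv}, a subgroup of index at most $2$ in $\hat\Gamma$ is isomorphic to a Fuchsian group. A finitely generated Fuchsian group is cocompact or virtually free. Ours is one-ended, so it is cocompact, and $G$ is quasi-isometric to the hyperbolic plane.
\end{proof}

\section{Infinite locally finite subgroups}\label{sec:torsion}

In this section we prove Theorem~\ref{main:torsion} by constructing the families required in Lemma~\ref{lem:families}.

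\subsection{Avoiding sections}

Let $(A_t)_{t\in\N}$ be subgroups of a finite abelian group $F$. A \emph{section} is a map $x\colon\N\to F$ with $x(t+1)-x(t)\in A_t$ for all $t$. The next lemma is related to the decomposition of zigzags of vector spaces into intervals; we give a direct proof.

\begin{lem}\label{lem:sections}
For all $m,D,L\ge1$ there is an $N$ with the following property. If $|F|\ge N$ and $|A_t|\le D$ for all $t$, then for any $m$ sections $x_1,\dots,x_m$ there is a section $y$ such that
\[
y(t)-x_i(t)\notin\sum_{|s-t|\le L}A_s\qquad\text{for all $t$ and $i$.}
\]
\end{lem}

\begin{proof}
It suffices to find $y$ with $y(t)-x_i(t)\notin A_t+\dots+A_{t+2L}$ for all $t$ and $i$. Indeed, a violation of the lemma at time $t$ gives a violation of this condition at time $\max\{0,t-L\}$. Sections of a quotient of $F$ lift to $F$, so we may replace $F$ by a quotient.

If $F$ has exponent greater than $m\cdot D!$, we may assume that $F$ is cyclic of this order. Then all $A_t$ lie in one subgroup of order at most $D!$. Each $x_i$ stays in one of its cosets, and we take for $y$ a constant in another coset.

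Otherwise put $\ell=(2L+1)D$. If $N$ is large enough, we may assume that $F=\mathbb F_p^e$ for a prime $p$ and some $e\ge\ell+2m$. List the elements of each $A_t$, with repetitions, as $D$ vectors, and subdivide step $t$ into $D$ steps, one for each vector. The $x_i$ can be interpolated accordingly. So we may assume that $A_t=\langle v_t\rangle$, and we have to find $y$ with
\begin{equation}\label{eq:goal}
y(t)-x_i(t)\notin\langle v_t,\dots,v_{t+\ell-1}\rangle .
\end{equation}
By K\"onig's lemma it is enough to do this for $t\le T$, where $T$ is arbitrary.

We define complete flags $0=U_t^0\subset\dots\subset U_t^e=F$ by backward recursion, starting with any flag at time $T+\ell$. The \emph{depth} of a vector at time $t$ is the least $k$ such that it lies in $U_t^k$. If $v_t=0$, let $U_t^k=U_{t+1}^k$ for all $k$. Otherwise let $q$ be the depth of $v_t$ at time $t+1$, and move $v_t$ to the front:
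\[
U_t^k=\langle v_t\rangle+U_{t+1}^{k-1}\quad(1\le k\le q),\qquad U_t^k=U_{t+1}^k\quad(k\ge q).
\]
In both cases $U_t^k\supseteq\langle v_t\rangle+U_{t+1}^{k-1}$ for all $k\ge1$. So $U_t^\ell$ contains $v_t,\dots,v_{t+\ell-1}$ for $t\le T$. Therefore \eqref{eq:goal} follows if we maintain the following condition:
\begin{itemize}
\item[$(*)$] for some numbering of the sections, depending on $t$, the vector $\delta_i=y(t)-x_i(t)$ has depth at least $\ell+i$ at time $t$, for every $i$.
\end{itemize}
Since $p^m>m$, we can choose $y(0)$ outside the $m$ cosets $x_i(0)+U_0^{\ell+m}$. Then $(*)$ holds at time $0$.

Assume $(*)$ at time $t$. If $v_t=0$, nothing changes. Otherwise, we may number the sections so that the depths are non-decreasing. Let $\delta_1,\dots,\delta_j$ be the vectors of depth at most $q$. Whichever $y(t+1)\in y(t)+\langle v_t\rangle$ we choose, $\delta_i'=y(t+1)-x_i(t+1)$ lies in $\delta_i+\langle v_t\rangle$. For $i>j$ the depth of $\delta_i'$ at time $t+1$ equals that of $\delta_i$ at time $t$, because $v_t\in U_t^k=U_{t+1}^k$ for $k\ge q$. For $i\le j$ we have $\delta_i\notin\langle v_t\rangle+U_{t+1}^{\ell+i-2}$, so $\delta_i'$ has depth at least $\ell+i-1$.

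If $j=0$ we are done. If $j\ge1$, we use $v_t\notin U_{t+1}^{q-1}$ to choose $y(t+1)$ with $\delta_1'\notin U_{t+1}^{q-1}$. Then $\delta_1'$ has depth at least $q\ge\ell+j$. The order $2,\dots,j,1,j+1,\dots,m$ now witnesses $(*)$ at time $t+1$.
\end{proof}

\subsection{Tubes}

Let $G$ be a locally finite Cayley graph of a group $\Gamma$, which acts on $G$ from the left, and let $o$ be the identity. Assume that $\Gamma$ has an infinite locally finite subgroup. Every infinite locally finite group has an infinite abelian subgroup \cite{HK}. So $\Gamma$ has an infinite abelian torsion subgroup $H$. We write $H$ additively, and $hv$ is the image of a vertex $v$ under $h\in H$.

Choose distinct $h_1,h_2,\ldots\in H$ such that $h_ko$ converges to an end $\eps$. For $h\in H$ we have $d(h(h_ko),h_ko)=d(ho,o)$, as $H$ is abelian. Hence $H$ fixes $\eps$. Let $R_0$ be a geodesic ray in $\eps$.

Let $F\le H$ be finite. The function $\lambda(v)=d(Fo,v)$ is $F$-invariant and $1$-Lipschitz. The integer $t-\lambda(R_0(t))$ is non-decreasing in $t$, and bounded above because $R_0$ is geodesic. So it is eventually constant, and we fix a tail $R$ of $R_0$ with $\lambda(R(t))=\lambda(R(0))+t$ for all $t$. Then
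\begin{equation}\label{eq:time}
d(fR(s),f'R(t))\ge|s-t|\qquad\text{for all }f,f'\in F.
\end{equation}
For even $r\ge2$ put
\[
A_t(r)=\langle f\in F: d(R(t),fR)\le r\rangle,\qquad A_t^*(r)=\sum_{|s-t|\le3r}A_s(r).
\]
By \eqref{eq:time}, each of the generators $f$ of $A_t(r)$ satisfies $d(R(t),fR(t))\le2r$. So conjugation by the group element $R(t)$ takes $A_t(r)$ to a finite subgroup of $\Gamma$ generated by a subset of $B(o,2r)$. There are only finitely many such subgroups. If $D(r)$ is their largest order, then
\begin{equation}\label{eq:bounded}
|A_t(r)|\le D(r),\qquad\text{where $D(r)$ does not depend on $F$ or $t$.}
\end{equation}

An \emph{$r$-section} is a section for $(A_t(r))_t$. The \emph{cells} and the \emph{tube} of an $r$-section $x$ are
\[
C_t^r(x)=B\big(\{zR(s): z\in x(t)+A_t(r),\ |s-t|\le r\},\,r/2\big),\qquad T^r(x)=\bigcup_tC_t^r(x).
\]
Each cell is connected. Indeed, let $z\in x(t)+A_t(r)$ and $d(R(t),fR(s))\le r$. Then $|s-t|\le r$, and the cell contains a shortest path from $zR(t)$ to $(z+f)R(s)$ as well as the segment of $(z+f)R$ from there to $(z+f)R(t)$.

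The $t$-th cell contains $x(t)R(t)$ and $x(t+1)R(t+1)$. Joining these vertices inside the cells gives a walk in $T^r(x)$ through all vertices $x(t)R(t)$, which we call an \emph{$r$-trace} of $x$. It visits each vertex only finitely often, since $\lambda\ge t-2r$ on the $t$-th cell. It is an $\eps$-walk, since it meets one of the $\eps$-rays $fR$ infinitely often.

If $r'+2k\le r$, then every $r'$-section $x$ is an $r$-section and
\begin{equation}\label{eq:nested}
B(T^{r'}(x),k)\subseteq T^r(x).
\end{equation}

\begin{lem}\label{lem:tubes}
If $x,y$ are $r$-sections and $C_t^r(x)$ meets $T^r(y)$, then $x(t)-y(t)\in A_t^*(r)$.
\end{lem}

\begin{proof}
Suppose that $C_t^r(x)$ meets $C_{t'}^r(y)$. Then $d(zR(s),z'R(s'))\le r$ for some $z\in x(t)+A_t(r)$ and $z'\in y(t')+A_{t'}(r)$, where $|s-t|,|s'-t'|\le r$. So $z'-z\in A_s(r)$. By \eqref{eq:time} we have $|s-s'|\le r$, and hence $|t-t'|\le3r$. Thus each of $x(t)-z$, $z-z'$, $z'-y(t')$ and $y(t')-y(t)$ lies in $A_t^*(r)$.
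\end{proof}

\subsection{Linking the tubes}

Let $FR$ denote the union of the rays $fR$ with $f\in F$.

\begin{lem}\label{lem:hub}
For every $\rho\in\N$ and every finite $X\subseteq V(G)$ there are a finite, connected, $F$-invariant set $Y$ and a time $t$ such that $d(Y,FR)=d(Y,R(t))=\rho$ and $B(Y,\rho)\cap X=\emptyset$.
\end{lem}

\begin{proof}
Put $X'=B(FX,\rho)$. Let $Y_0$ be a finite, connected, $F$-invariant set containing $o$, say $Y_0\subseteq B(o,b)$, and put $r=b+\rho$. Choose a finite group $F'$ with $F\le F'\le H$ and $|F'|>|F|(2r+1)|B(o,r)|$.

The function $\lambda'(v)=d(F'o,v)$ is $F'$-invariant and $1$-Lipschitz, and as above $t-\lambda'(R(t))$ is eventually constant. So every sufficiently large value of $\lambda'$ is taken by at most $|F|(2r+1)|B(o,r)|$ vertices of $B(FR,r)$. For large $k$, the $|F'|$ vertices $(f'+h_k)o$ with $f'\in F'$ share one large value of $\lambda'$. Hence $d(ho,FR)>r$ for some $h\in F'+h_k$.

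The set $hY_0$ has distance more than $\rho$ from $FR$, and it is $F$-invariant because $H$ is abelian. It lies within a distance of $h_ko$ that is bounded independently of $k$. So for large $k$ it lies in the component of $G-X'$ that contains a tail of $R$. Follow a path in $G-X'$ from $hY_0$ to $R$, and let $P$ be its initial segment up to the first vertex at distance $\rho$ from $FR$. Then $Y=hY_0\cup FP$ is finite, connected and $F$-invariant, avoids $X'$, and has distance $\rho$ from $FR$. By invariance this distance is attained at a vertex $R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:torsion}]
We construct the sets $\cF_n$ for Lemma~\ref{lem:families} recursively, each inside a bounded neighbourhood of finitely many $H$-translates of $R_0$. Put $\cF_0=\emptyset$. Suppose that the walks of $\cF_{n-1}$ lie in $B(F^-R_0,r_0/2)$, where $F^-\le H$ is finite and $r_0\ge2$ is even. Put
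\[
r_j=r_0+4nj\quad(1\le j\le n),\qquad \rho=r_n/2+n+1,\qquad r^*=r_n+2(\rho+n),
\]
and $m=|F^-|+n+nD(r^*)^{6r^*+1}$. Choose a finite group $F$ with $F^-\le F\le H$ that is large enough for Lemma~\ref{lem:sections} with the parameters $m$, $D(r_n)$ and $3r_n$. Define $R$, sections and tubes for this $F$.

By Lemma~\ref{lem:hub} there are finite, connected, $F$-invariant sets $Y_k$ and times $t_k$ with $d(Y_k,FR)=d(Y_k,R(t_k))=\rho$ such that each finite set meets only finitely many of the $B(Y_k,\rho)$. As $F$ is finite, we may pass to a subsequence on which $A_{t_k}^*(r^*)$ is a fixed subgroup $A$. By \eqref{eq:bounded}, $|A|\le D(r^*)^{6r^*+1}$.

For $j=1,\dots,n$ in turn we choose an $r_j$-section $x_j$, and then pass to a subsequence on which $x_j(t_k)$ has a constant value $a_j$. To choose $x_j$, consider the sections $x_1,\dots,x_{j-1}$ and the constant sections with values in
\[
F^-\cup\bigcup_{i<j}(a_i+A).
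\]
These are at most $m$ sections, and all are $r_{j-1}$-sections. By Lemma~\ref{lem:sections} and \eqref{eq:bounded} there is an $r_j$-section $x_j$ with $x_j(t)-x(t)\notin A_t^*(r_j)$ for each of these sections $x$ and all $t$. In particular,
\begin{equation}\label{eq:cosets}
a_j-a_i\notin A\qquad\text{for }i\ne j.
\end{equation}
Let $S_j$ be an $r_j$-trace of $x_j$, and put $\cF_n=\{S_1,\dots,S_n\}$. These are $\eps$-walks in $B(FR,r_n/2)$.

For each section $x$ considered in step $j$, the tubes $T^{r_j}(x_j)$ and $T^{r_j}(x)$ are disjoint by Lemma~\ref{lem:tubes}. So by \eqref{eq:nested}, $S_j$ has distance more than $2n$ from $T^{r_{j-1}}(x)$. The union of the tubes $T^{r_{j-1}}(x)$ contains $S_1,\dots,S_{j-1}$ and $B(F^-R,r_0/2)$, and hence a tail of each walk in $\cF_{n-1}$. Thus the walks in $\cF_n$ are $n$-apart from each other and from those in $\cF_{n-1}$.

It remains to show that $\Lambda_n(\cF_n)$ is complete. The vertex $w_{ik}=a_iR(t_k)$ lies on $S_i$. For $l\ne i$ it has distance more than $\rho+n$ from $S_l$. Indeed, otherwise \eqref{eq:nested} would put it in $C_{t_k}^{r^*}(x_i)\cap T^{r^*}(x_l)$, and Lemma~\ref{lem:tubes} would give $a_i-a_l\in A$, contrary to \eqref{eq:cosets}.

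Since $Y_k$ is $F$-invariant, there is a path $P_{ik}$ of length $\rho$ from $w_{ik}$ to $Y_k$. It has distance more than $n$ from every $S_l$ with $l\ne i$. The set $Y_k$ has distance at least $\rho-r_n/2>n$ from all walks in $\cF_n$. So $P_{ik}\cup Y_k\cup P_{jk}$ contains an $S_i$--$S_j$ path that avoids $B(\cF_n\setminus\{S_i,S_j\},n)$. This path lies in $B(Y_k,\rho)$, so it avoids any given finite set once $k$ is large. Hence $S_i$ and $S_j$ are adjacent in $\Lambda_n(\cF_n)$, and Lemma~\ref{lem:families} gives $\UF G$.
\end{proof}

\section{Further comments}\label{sec:comments}

\subsection{The cycle space}

A quasi-transitive graph that is quasi-isometric to a planar graph has a cycle space generated by cycles of bounded length; see \cite[Section 7.3]{AH1}. So Theorem~\ref{main:dichotomy} shows that an accessible quasi-transitive graph, or a Cayley graph, whose cycle space is not generated in this way has $K_{\aleph_0}$ as an ultra fat minor. Together with \cite[Theorem 3.4]{AH1}, this proves Conjectures 7.1 and 7.6 of \cite{AH1} for these graphs.

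\subsection{The remaining case}

By Lemma~\ref{lem:transfer}, Theorem~\ref{main:dichotomy} extends to graphs that are quasi-isometric to a Cayley graph. Quasi-transitive graphs that are quasi-isometric to planar graphs are accessible \cite[Theorem A]{M1}. What remains of \cite[Conjecture 7.5]{AH1} is therefore exactly the following.

\begin{prob}
Is $K_{\aleph_0}$ an ultra fat minor of every connected, locally finite, quasi-transitive graph that is inaccessible?
\end{prob}

\noindent Our argument for inaccessible graphs needs a Cayley graph for two reasons: to obtain the subgroup $H$ from Theorem~\ref{thm:Dunwoody}, and to use its free action, most importantly in the bound \eqref{eq:bounded}. We do not know a substitute when the vertex stabilisers are infinite.

\begin{thebibliography}{99}

\bibitem{AH1} S. Albrechtsen and M. Hamann, \emph{Asymptotic half-grid and full-grid minors}, J. Combin. Theory Ser. B \textbf{176} (2026), 440--485; arXiv:2412.15675.

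\bibitem{AH2} S. Albrechtsen and M. Hamann, \emph{A coarse Halin Grid Theorem with applications to quasi-transitive, locally finite graphs}, arXiv:2507.12973.

\bibitem{BCG} I. Benjamini, N. Curien and A. Georgakopoulos, \emph{The Liouville and the intersection properties are equivalent for planar graphs}, Electron. Commun. Probab. \textbf{17} (2012).

\bibitem{Bowditch} B. H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. \textbf{576} (2004), 11--62.

\bibitem{Bowler} N. Bowler, C. Elbracht, J. Erde, J. P. Gollin, K. Heuer, M. Pitz and M. Teegen, \emph{Ubiquity of graphs with nowhere-linear end structure}, J. Graph Theory \textbf{103} (2023), 564--598.

\bibitem{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent. Math. \textbf{118} (1994), 441--456.

\bibitem{Dun} M. J. Dunwoody, \emph{Folding sequences}, Geom. Topol. Monogr. \textbf{1} (1998), 139--158; arXiv:math/9810192.

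\bibitem{Gabai} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. \textbf{136} (1992), 447--510.

\bibitem{GH} A. Georgakopoulos and M. Hamann, \emph{A full Halin grid theorem}, arXiv:2403.05862.

\bibitem{GP} A. Georgakopoulos and P. Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456.

\bibitem{HK} P. Hall and C. R. Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. \textbf{39} (1964), 235--239.

\bibitem{Ham1} M. Hamann, \emph{Accessibility in transitive graphs}, Combinatorica \textbf{38} (2018), 847--859.

\bibitem{Ham2} M. Hamann, \emph{Tree amalgamations and quasi-isometries}, arXiv:1812.04987.

\bibitem{HLMR} M. Hamann, F. Lehner, B. Miraftab and T. R\"uhmann, \emph{A Stallings type theorem for quasi-transitive graphs}, J. Combin. Theory Ser. B \textbf{157} (2022), 40--69.

\bibitem{M1} J. P. MacManus, \emph{Accessibility, planar graphs, and quasi-isometries}, arXiv:2310.15242.

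\bibitem{M2} J. P. MacManus, \emph{Fat minors in finitely presented groups}, arXiv:2408.10748.

\bibitem{M3} J. P. MacManus, \emph{Minor exclusion and planar rigidity}, arXiv:2610.12576.

\bibitem{Tho} C. Thomassen, \emph{The Hadwiger number of infinite vertex-transitive graphs}, Combinatorica \textbf{12} (1992), 481--491.

\bibitem{TW} C. Thomassen and W. Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\bibitem{Tukia} P. Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. \textbf{391} (1988), 1--54.

\bibitem{Woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
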